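\documentclass[aps,twocolumn,prl,floatfix]{revtex4}

\usepackage{amssymb,amsmath}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Lifetime of Fiber Bundles with Noise and Delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The time to failure of a disordered fiber bundle with weak noise and retarded global load sharing is determined, with proof, to vanishing relative error. One formula holds sample by sample, from thermally activated creep through the critical stress, for every nondecreasing log-concave breaking rate. For the dynamic model of Choi, Choi, and Yoon it gives an explicit scaling function and a critical lifetime diverging as $T^{-1/2}$ with the noise level $T$. In a bundle of $N$ fibers with $N^{-1}\ln N\ll T\ll N^{-2/3}$, the Arrhenius prefactor is proportional to $NT$ and is random, with an explicit law. For Gaussian noise the published prefactor is found to be too large by the factor $e^{\gamma}\approx1.78$.
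\end{abstract}

\maketitle

The fiber bundle, a set of parallel fibers with random thresholds sharing a common load, is a standard model for the failure of heterogeneous materials~\cite{dan,rmp}. Under constant load the quantity of chief interest is its lifetime. Choi, Choi, and Yoon (CCY)~\cite{ccy} gave the model a continuous-time dynamics with a relaxation time, a delay, and noise. They showed that noise breaks the bundle under any stress, and they observed numerically a long plateau followed by sudden rupture. They did not obtain the duration of the plateau, and what is known about it comes from related models. Without noise the lifetime diverges as $(f-f_c)^{-1/2}$ when the stress $f$ decreases to its critical value $f_c$~\cite{kun,ph}, and simulations of $N$ fibers show a cutoff of order $N^{1/3}$~\cite{rkm}. With noise and $f<f_c$, Politi, Ciliberto, and Scorretti~\cite{pcs} obtained the activation energy, and Saichev and Sornette~\cite{ss} a prefactor. Both took $N=\infty$ and replaced the boundary between broken and intact fibers by a sharp step. Later studies rely in large part on simulation~\cite{later}, and the exact lifetime distribution of Hiemer {\it et al.}~\cite{hie} is a sum of exponentially many terms. The classical limit theorems~\cite{pho} keep the breaking rule fixed as $N$ grows, and so do not reach weak noise.

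In this work we prove a single lifetime formula which covers both regimes and the crossover between them, for a finite random bundle with delay. The damage is shown to advance at a speed that is an explicit function of the local stress excess of the sample. A relation of this kind has been used as a scaling hypothesis for amorphous solids~\cite{pop}; here it is derived from the microscopic rates and the function is computed. We then obtain the thermal rounding of the critical point, its joint scaling with $N$, and the exact Arrhenius prefactors, which change form at $T\sim N^{-2/3}$. To our knowledge these results are new.

We consider $N$ fibers whose thresholds are independent and nonnegative, with distribution function $G$ and finite mean. We label them so that $h_1\le\dots\le h_N$ and put $z_k=(k-1)/N$. The damage $D(t)$ is the fraction of broken fibers, with $D=0$ for $t\le0$. At damage $z$ the local field on fiber $k$ is
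\begin{equation}\label{field}
E_k(z)=\frac{f-h_k(1-z)}{(1-z)^{\nu}},\qquad \nu=0\ \mbox{or}\ 1 .
\end{equation}
At time $t>0$ an intact fiber breaks at the rate $\rho(E_k(D(t-t_d)))$, where $t_d\ge0$ is the delay. Equivalently, it breaks when its hazard, the time integral of this rate, reaches a value $\xi_k$. The $\xi_k$ are independent exponential variables of unit mean, and $\langle\;\rangle$ denotes the average over them. The CCY model has $\nu=0$ and~\cite{two}
\begin{equation}\label{ccy}
\rho(E)=\frac{1}{2t_r}\left[1+\tanh(E/T)\right],
\end{equation}
with relaxation time $t_r$, while Refs.~\onlinecite{pcs,ss,hie} have $\nu=1$. We allow any nonzero, nondecreasing rate for which
\begin{equation}
R(E)=\int_{-\infty}^{E}\rho(E')\,dE'
\end{equation}
is finite and $\ln R$ is concave. The latter property holds whenever $\ln\rho$ is concave.

The disorder enters through the landscape $\eps_k=E_k(z_k)$, which is the field on fiber $k$ when just the weaker fibers are broken. Let $\eps_m=\min_k\eps_k$. We take $N\to\infty$ with $f\to f_0$, where $0<f_0\le f_c\equiv\sup_z(1-z)G^{-1}(z)$. The rate and the delay may depend on $N$, and $f$ may also depend on the thresholds. We assume that the limiting landscape
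\[
\eps(z)=\frac{f_0-(1-z)G^{-1}(z)}{(1-z)^{\nu}}
\]
has its minimum at a point $z_*\in(0,1)$, and a strictly larger infimum outside each neighborhood of $z_*$. We also assume that $G$ has a positive, continuously differentiable density $g$ near $h_*=G^{-1}(z_*)$. The slope of the field with respect to $z$ at this point is $c=h_*$ for $\nu=0$ and $c=f_0/(1-z_*)^2$ for $\nu=1$.

To see what to expect, suppose that the landscape has a constant height $\eps$ and that the damage grows at a constant speed $w/c$. The field on each fiber then rises at the rate $w$, so the fiber breaks at the field $R^{-1}(w\xi)$. On average it must do so when the actual damage passes $z_k$, at which moment its retarded field is $\eps-wt_d$. This suggests $\eps=\Lambda(w)$ with
\begin{equation}\label{lam}
\Lambda(w)=wt_d+\langle R^{-1}(w\xi)\rangle .
\end{equation}
The last term is the mean rupture force under a ramp, familiar from single molecular bonds~\cite{er}. We define the speed and the width of the front by
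\begin{equation}
W(\eps)=\Lambda^{-1}(\eps),\qquad L(\eps)=W(\eps)/W'(\eps),
\end{equation}
with $W=L=0$ where $R$ vanishes. We write $W_m=W(\eps_m)$, $L_m=L(\eps_m)$, and
\begin{equation}\label{S}
S(z)=\frac cN\sum_{k:\,z_k<z}\frac1{W(\eps_k)},\qquad S=S(1).
\end{equation}
Let $t(z)$ be the first time at which $D\ge z$. Our main result is the following.

{\it If $L_m\to0$ and $NL_m/\ln N\to\infty$, then for every fixed $z_f\in(z_*,1)$}
\begin{equation}\label{main}
\frac1S\,\sup_{0<z\le z_f}\left|t(z)-S(z)\right|\to0 ,
\end{equation}
{\it all limits being in probability. The lifetime $t_f\equiv t(z_f)$ satisfies $t_f/S\to1$, whatever the choice of $z_f$}~\cite{last}.

We begin the proof with some properties of $\Lambda$. Let $q(w)=w\,dR^{-1}/dw$, which is the value of $R/\rho$ at the field $R^{-1}(w)$. Concavity of $\ln R$ makes $q$ nondecreasing, and monotonicity of $\rho$ makes $q/w$ nonincreasing. Thus $q(rw)/q(w)$ lies between $1$ and $r$. At $\eps=\Lambda(w)$ the width is $L=w\Lambda'(w)=wt_d+\langle q(w\xi)\rangle$, and it has the same two monotonicity properties in $w$. Since $\langle\min(1,\xi)\rangle>1/2$, we obtain for all $r,r'>0$
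\begin{gather}
wt_d\le L,\qquad q(rw)\le2L(1+r),\label{p1}\\
|R^{-1}(rw)-R^{-1}(r'w)|\le2L\Big(\Big|\ln\frac r{r'}\Big|+|r-r'|\Big),\label{p2}\\
L\ln r\le\Lambda(rw)-\Lambda(w)\le L(r-1).\label{p3}
\end{gather}
In particular $R^{-1}(w)=\Lambda(w)+O(L)$. Because $0\le dL/dw\le L/w=\Lambda'$, the function $L(\eps)$ is nondecreasing with slope at most one. Equation~(\ref{p3}) also gives
\begin{equation}\label{p4}
1+r\le W(\eps_m+rL_m)/W_m\le e^{r}\qquad(r\ge0).
\end{equation}

For the rest of the proof we measure fields in units of $c$, so that $c=1$, and fix a small $\delta>0$. The constants $C$, $C'$, and those in $O(\cdot)$ depend only on $G$ and $f_0$. All statements hold with probability tending to one as $N\to\infty$ at fixed $\delta$.

We first smooth the landscape. Write $h_k=G^{-1}(u_k)$, where the $u_k$ are ordered uniform variables. They are normalized sums of exponential variables, so the Chernoff bound gives $\max_k|u_k-z_k|\to0$. Applied to all pairs, with $L_m\gg\ln N/N$, it also gives
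\[
|u_k-u_j-(z_k-z_j)|\le\delta\,(|z_k-z_j|+L_m).
\]
Call the interval $|z-z_*|\le4\delta$ the window. Since $\eps'(z_*)=0$, the gradient of the field with respect to $(u,z)$ is $(-1,1)+O(\delta)$ there. Hence, within the window, $E_k'=1+O(\delta)$ and
\begin{equation}\label{lip}
|\eps_k-\eps_j|\le C\delta\,(|z_k-z_j|+L_m).
\end{equation}
Moreover there is an $\eta>0$, depending on $\delta$, such that
\begin{equation}\label{gap}
\eps_k\ge\eps_m+2\eta\quad\mbox{for}\quad|z_k-z_*|\ge\delta/2 .
\end{equation}
For $z_k$ away from $1$ this follows from $u_k\le z_k+o(1)$ and the assumption on the minimum. For $z_k$ near $1$, the finite mean makes $h_k(1-z_k)\le N^{-1}\sum_{j\ge k}h_j$ small, so $\eps_k$ stays above a positive constant, while $\eps_m\to\eps(z_*)\le0$.

Define $\bar\eps(z)=\min_k(\eps_k+C\delta|z-z_k|)$, the minimum being over fibers in the window. Its slope is at most $C\delta$ in magnitude, and Eq.~(\ref{lip}) gives $|\bar\eps(z)-\eps_k|\le C\delta(|z-z_k|+L_m)$. With $w(z)=W(\bar\eps(z))$ and $\ell(z)=L(\bar\eps(z))$, we therefore have in the window
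\begin{gather}
L_m\le\ell=O(\delta^2),\quad|\ell'|\le C\delta,\quad|w'/w|\le C\delta/\ell,\label{reg}\\
E_k(z)-\bar\eps(z)=z-z_k+O(\delta)\,(|z-z_k|+\ell).\label{lin}
\end{gather}

We next show that the region $|z-z_*|\ge\delta$ is negligible. Put $t_0=L_m/W_m$, so that $t_d\le t_0$. By Eqs.~(\ref{lip}) and (\ref{p4}), the fibers within $L_m/\delta$ of the minimum have $W(\eps_k)=O(W_m)$. Thus $t_0=O(\delta S)$ for every $\delta$, which means $t_0/S\to0$. By Eqs.~(\ref{gap}) and (\ref{p4}), the fibers with $|z_k-z_*|\ge\delta/2$ contribute at most $t_0/\eta$ to $S$.

The time actually spent in that region is also small. Choose $\alpha>0$ small enough, depending on $\delta$ and $z_f$. Suppose that the damage has reached $z\le z_f$, with $|z-z_*|\ge\delta$, and let $j$ be the last fiber with $z_j\le z+2\alpha$. Every $k\le j$ has $E_k(z)\ge E_j(z)\ge\eps_j-\eta\ge\eps_m+\eta$. This exceeds $R^{-1}(W_m)=\eps_m+O(L_m)$, so after the delay these fibers have rates of at least $W_m/q(W_m)\ge1/(4t_0)$. Fix $K$ with $e^{-K}<\alpha$. Fewer than $\alpha N$ fibers have $\xi_k>K$, and therefore
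\[
t(z+\alpha)\le t(z)+(1+4K)\,t_0 .
\]
A bounded number of such steps shows that both $t(z_*-\delta)$ and $t(z_f)-t(z_*+\delta)$ are $o(S)$.

Near $z_*$ we compare $D(t)$ with two trial paths, which obey
\begin{equation}\label{trial}
\dot y=a\,w(y),\qquad a=1\pm\sqrt\delta .
\end{equation}
The fast path starts at $y_0=z_*-2\delta$ and the slow one at $y_0=z_*-4\delta$. Let $z$ denote the retarded position $y(t-t_d)$. Since $wt_d\le\ell$, Eq.~(\ref{reg}) gives
\begin{equation}\label{lag}
y(t)=z+awt_d+O(\delta\ell),
\end{equation}
where from now on $w$ and $\ell$ are evaluated at $z$. A fiber driven by the trial path would accumulate the hazard
\[
A_k(z)=\int_{y_0}^{z}\frac{\rho(E_k(z'))}{a\,w(z')}\,dz' .
\]
Let $M(z)$ be the fraction of fibers with $A_k(z)\ge\xi_k$. Given the thresholds these events are independent, and their probabilities $p_k$ are nonincreasing in $k$. We shall show that $M$ stays behind the fast path and ahead of the slow one.

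The hazard depends on the whole history, during which the speed may have changed by an enormous factor. It is nevertheless controlled by the local quantity $B_k(z)=R(E_k(z))/(aw)$. For fibers with $|z_k-z_*|\le3\delta$, Eqs.~(\ref{p1}) and (\ref{reg}) give
\[
B_k'=A_k'\Big[E_k'-q(awB_k)\frac{w'}w\Big],
\]
where the bracket differs from $1$ by at most $\kappa(1+B_k)$, with $\kappa=O(\delta)$. Integrating these two linear differential inequalities, we find
\begin{gather}
F_-(A_k)\le B_k\le F_+\big(A_k+B_k(y_0)\big),\label{AB}\\
F_\pm(A)\equiv(1\pm\kappa)\,\frac{e^{\pm\kappa A}-1}{\pm\kappa}.\nonumber
\end{gather}
On the slow path $B_k(y_0)\le\delta^2$. Indeed, at $y_0$ Eq.~(\ref{lin}) gives $E_k-\bar\eps\le-\delta/2$, whereas $R^{-1}(aw\delta^2)-\bar\eps=O(\delta^2|\ln\delta|)$ by Eq.~(\ref{p2}).

Set $\hat\xi=F_-(\xi)$ for the fast path and $\hat\xi=F_+(\xi+\delta^2)$ for the slow one. By Eq.~(\ref{AB}), the condition $B_k\ge\hat\xi$ is necessary for $A_k\ge\xi$ on the fast path and sufficient on the slow one. It can be written as $E_k-\bar\eps\ge Y$, where $Y=R^{-1}(aw\hat\xi)-\bar\eps$. By Eq.~(\ref{lin}) it remains necessary, or sufficient, when replaced by
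\[
z-z_k\ge\hat Y\equiv Y\mp C'\delta\,(|Y|+\ell).
\]
Upper signs refer to the fast path. The explicit form of $F_\pm$ shows that $\langle|\hat\xi-\xi|+|\ln(\hat\xi/\xi)|\rangle=O(\delta)$, and that $\hat\xi$ and $|\ln\hat\xi|$ have bounded third moments. Equations~(\ref{p2}) and (\ref{p3}) then yield $\langle|\hat Y|^3\rangle=O(\ell^3)$ and
\begin{eqnarray}
\langle\hat Y\rangle&=&\Lambda(aw)-\Lambda(w)-awt_d+O(\delta\ell)\nonumber\\
&=&\pm\sqrt\delta\,\ell-awt_d+O(\delta\ell).\label{mean}
\end{eqnarray}

Now let $|z-z_*|\le2\delta$, and let $\pi_k$ be the probability that $z_k\le z-\hat Y$. We have shown that $p_k\le\pi_k$ on the fast path and $p_k\ge\pi_k$ on the slow one, provided $|z_k-z_*|\le3\delta$. By the Markov inequality, $|\hat Y|>\delta/2$ has probability $O(\ell^3/\delta^3)=O(\delta\ell)$. Because $p_k$ is monotone in $k$, the two bounds extend to all fibers with an additive error $O(\delta\ell)$. Summing over $k$ and using Eqs.~(\ref{lag}) and (\ref{mean}), we obtain
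\[
\frac1N\sum_k\pi_k=z-\langle\hat Y\rangle+O(\delta\ell)=y\mp\sqrt\delta\,\ell+O(\delta\ell).
\]
Furthermore $\min(\pi_k,1-\pi_k)$ is at most the probability that $|\hat Y|\ge|z-z_k|$, and these probabilities sum to $O(N\ell)$.

Thus $NM$ is stochastically bounded, from above on the fast path and from below on the slow one, by a sum of independent Bernoulli variables with mean $N[y\mp\sqrt\delta\,\ell+O(\delta\ell)]$ and variance $O(N\ell)$. By the Bernstein inequality, such a sum deviates from its mean by $\delta N\ell$ with probability at most $2\exp(-\delta^2NL_m/C)=o(1/N)$. We apply this on a grid of values of $z$ with spacing of order $1/N\ll\delta L_m$, and use the monotonicity of $M$ in between. For small $\delta$ it follows that, simultaneously for all $|z-z_*|\le2\delta$,
\begin{equation}\label{cmp}
M(z)<y\ \ \mbox{(fast)},\qquad M(z)>y\ \ \mbox{(slow)}.
\end{equation}

The true damage is trapped between the two paths, because the rates are nondecreasing in the damage. Start the fast path at time $-t_d$, and follow each path up to $z_*+\delta$. At a first time with $D\ge y$, the true hazards would be at most $A_k(z)$, giving the contradiction $D\le M<y$. Start the slow path at time $t(z_*-\delta)$; Eq.~(\ref{cmp}) does not involve the starting time. At a first time with $D\le y$ we would have $y\ge z_*-\delta$, and hence $z\ge z_*-2\delta$. The true hazards would be at least $A_k(z)$, giving the contradiction $D\ge M>y$. For $|z-z_*|\le\delta$ we conclude that
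\begin{gather*}
t(z)\ge\frac1{1+\sqrt\delta}\int_{z_*-2\delta}^{z}\frac{dz'}{w(z')}-t_d ,\\
t(z)\le\frac1{1-\sqrt\delta}\int_{z_*-4\delta}^{z}\frac{dz'}{w(z')}+t(z_*-\delta).
\end{gather*}
Since $w(z')=W(\eps_k)[1+O(\delta)]$ for $|z'-z_k|\le1/N$, both integrals equal $S(z)+O(\delta S)$. Together with the estimates for $|z-z_*|\ge\delta$, this gives $|t(z)-S(z)|=O(\sqrt\delta\,S)$ for all $z\le z_f$, and $S(z_f)/S\to1$. As $\delta$ is arbitrary, Eq.~(\ref{main}) is proved. For $N=\infty$, that is, for the mean-field equation of motion, the same proof applies with integrals in place of sums and without the estimates of fluctuations.

We now evaluate $S$, assuming $b\equiv\eps''(z_*)/2>0$ and, for $\nu=1$, a fixed stress. We restore $c$, and write $\simeq$ when a ratio tends to one in probability. On a suitable probability space $u_k=z_k+N^{-1/2}\mathcal B(z_k)+O(\ln N/N)$ uniformly in $k$, where $\mathcal B$ is a Brownian bridge~\cite{cr}. Here and below, error bounds hold in probability. In the window this gives
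\begin{equation}\label{kmt}
\eps_k=f-f_0+\eps(z_k)-\frac{\chi(z_k)\mathcal B(z_k)}{\sqrt N}+O\Big(\frac{\ln N}N\Big),
\end{equation}
where $\chi(z)=(1-z)^{1-\nu}/g(G^{-1}(z))$ and $\chi(z_*)=c$. The last term is $o(L_m)$, so it does not affect $S$ to leading order. Put $z=z_*+\zeta x$, with
\[
\zeta=(c/b)^{2/3}N^{-1/3},\qquad T_N=b\zeta^2 .
\]
Measured from its value at $z_*$ in units of $T_N$, the landscape converges in law on bounded intervals to $X(x)=x^2+\beta(x)$, where $\beta$ is a two-sided standard Brownian motion. This is the process known from the static strength of bundles~\cite{ds}. Over the whole window the random part of the rescaled landscape is $O(1+|x|)$, and the smooth part is at least $x^2/2$.

If $L_m\gg N^{-2/3}$, the roughness of the landscape is invisible. In the variable $r=b(z_k-z_*)^2/L_m$, the ratio $(\eps_k-\eps_m)/L_m$ then tends to $r$, and it is at least $r/3-1$ in the window. Equation~(\ref{p4}) supplies an integrable bound, so that
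\begin{equation}\label{smooth}
t_f\simeq c\int_{-\infty}^{\infty}\frac{dz}{W(\eps_m+bz^2)} .
\end{equation}
By the same argument, the damage reaches $z_*$ at half the lifetime.

For the CCY rate (\ref{ccy}) the speed can be found in closed form. Here $R=(T/2t_r)\ln(1+e^{2E/T})$. With $v=2t_rw/T$, the average required in Eq.~(\ref{lam}) is
\[
\langle\ln(e^{v\xi}-1)\rangle=v-\sum_{n\ge1}\frac1{n(1+nv)}=-\gamma-\psi(1/v),
\]
where $\psi$ is the digamma function and $\gamma$ is Euler's constant. Hence $W(\eps)=(T/2t_r)V(2\eps/T)$, where $V(s)$ is the positive root of
\begin{equation}\label{dig}
\frac{t_d}{t_r}\,V-\psi(1/V)-\gamma=s .
\end{equation}
It behaves as $e^{s+\gamma}$ for $s\to-\infty$ and as $st_r/(t_r+t_d)$ for $s\to\infty$. The minimum of the landscape is $\eps_m=f-f_N$, where $f_N=\max_kh_k(1-z_k)=f_c+O(N^{-1/2})$ is the static strength of the sample. At fixed $t_r$ and $t_d$, the width $L_m$ is of the order of $T+\max(f-f_N,0)$.

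When this width is small but much larger than $N^{-2/3}$, Eq.~(\ref{smooth}) becomes
\begin{equation}\label{scal}
t_f\simeq h_*t_r\sqrt{\frac2{bT}}\int_{-\infty}^{\infty}\frac{dx}{V(s+x^2)},\quad s=\frac{2(f-f_N)}T .
\end{equation}
This is the duration of the plateau of Ref.~\onlinecite{ccy}. At the critical stress it diverges as $T^{-1/2}$, and on the two sides it reduces to
\begin{equation}\label{lims}
t_f\simeq\begin{cases}
\dfrac{\pi h_*(t_r+t_d)}{\sqrt{b(f-f_N)}},&s\to\infty,\\[3mm]
e^{-\gamma}h_*t_r\sqrt{\dfrac{2\pi}{bT}}\;e^{2(f_N-f)/T},&s\to-\infty .
\end{cases}
\end{equation}
The first line agrees with the discrete-time result~\cite{ph} if each step lasts $t_r+t_d$. In the second line the delay has dropped out.

At weaker noise the front resolves the roughness. If $T=\theta T_N$ with $\theta$ and $s$ fixed, the same integrable bound gives the convergence in law
\begin{equation}\label{win}
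\Big(\frac b{h_*N}\Big)^{1/3}\frac{t_f}{t_r}\to\frac2\theta\int_{-\infty}^{\infty}\frac{dx}{V\big(s+2[X(x)-\min X]/\theta\big)} .
\end{equation}
The right-hand side does not depend on the threshold distribution.

Consider next $N^{-1}\ln N\ll T\ll N^{-2/3}$ at fixed $f<f_c$. Then $\theta=T/T_N\to0$, and $V$ takes its exponential form throughout the window. We need the integral of $e^{-2(X_N-\min X_N)/\theta}$, where $X_N$ is the rescaled landscape. For large $K$, with probability close to one, the region $|x|>K$ contributes $o(\theta^2)$. For $|x|\le K$ we may replace $\chi(z)\mathcal B(z)$ in Eq.~(\ref{kmt}) by $\chi(z)\mathcal B(z_*)+c[\mathcal B(z)-\mathcal B(z_*)]$, which changes $\eps_k$ by only $O(1/N)$. Given $\mathcal B(z_*)$, the rescaled increments of the bridge converge to $\beta$ in total variation, and the remaining drift converges to $x^2$ together with its derivative. By the Cameron--Martin formula, $X_N$ can therefore be coupled to equal $X$ on $[-K,K]$ with probability tending to one.

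On this interval $X$ is absolutely continuous with respect to Brownian motion. Seen from its minimum, and given the location of the minimum, Brownian motion consists of two independent meanders. Each is absolutely continuous with respect to a three-dimensional Bessel process $Z$ started at zero~\cite{di}. By scaling, $\theta^{-2}\int e^{-2Z/\theta}dx$, taken over any fixed initial interval, converges in law to $J=\int_0^\infty e^{-2Z(x)}dx$. In the limit it depends only on an arbitrarily short initial piece of $Z$. Blumenthal's zero-one law then shows that the changes of measure do not alter the limit. Using $\zeta\theta^2=NT^2/h_*^2$, we obtain in law
\begin{equation}\label{rough}
\frac{t_f}{t_r}\,\frac{e^{-2(f_N-f)/T}}{NT}\to\frac{2e^{-\gamma}}{h_*}\,(J_1+J_2),
\end{equation}
where $J_1$ and $J_2$ are independent copies of $J$.

The variable $J$ is known from diffusion in a Brownian potential~\cite{ad}. Its Laplace transform at $p$ is $1/I_0(\sqrt{2p})$, with $I_0$ the modified Bessel function. Indeed, the Feynman--Kac formula gives this transform as $\varphi'(0)$, where $\varphi''(r)=2pe^{-2r}\varphi(r)$, $\varphi(0)=0$, and $\varphi'(\infty)=1$; one then takes the Wronskian of $\varphi$ with the solution $I_0(\sqrt{2p}\,e^{-r})$. The prefactor thus grows as $T^{-1/2}$ on cooling until $T\sim N^{-2/3}$, and then falls as $NT$. The fraction of the lifetime spent before the minimum of the landscape changes from $1/2$ to the random value $J_1/(J_1+J_2)$.

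The condition $NL_m\gg\ln N$ is optimal up to the logarithm. Letting the fibers break one after another gives $t_f\le\sum_k[t_d+\xi_k/\rho(\eps_k)]$. For the rate (\ref{ccy}) we have $V(s)\le e^{s+\gamma}$, so the mean of this bound is $O(N)+O(NT)S$. At fixed $f<f_c$, therefore, $t_f/S\to0$ whenever $NT\to0$.

We finally turn to the thermal models with $\nu=1$, at fixed $f<f_c$ and $N^{-2/3}\ll T\ll1$. Put $\Delta=-\eps_m$. For Gaussian noise of variance $T$ the rate is $\rho=(2t_r)^{-1}{\rm erfc}(-E/\sqrt{2T})$, and $R/\rho\simeq T/|E|$ at negative fields. Thus $q(rw)/q(w)\to1$ for each $r$, and $L_m\simeq T/\Delta$. Since $\langle\ln\xi\rangle=-\gamma$, dominated convergence based on Eq.~(\ref{p2}) gives $\Lambda(w)=R^{-1}(e^{-\gamma}w)+o(L)$, that is, $W\simeq e^{\gamma}R$. Equation~(\ref{smooth}) becomes
\begin{equation}\label{gauss}
t_f\simeq\frac{e^{-\gamma}c}{\rho(-\Delta)}\sqrt{\frac{\pi}{bL_m}}
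\simeq e^{-\gamma}\,\frac{\sqrt2\,\pi c\,\Delta^{3/2}}{\sqrt b\;T}\,t_r\,e^{\Delta^2/2T}.
\end{equation}
This proves the activation energy of Ref.~\onlinecite{pcs}. The sharp-step approximation, suggested there to be asymptotically exact, amounts to setting $W=R$. Accordingly, the prefactor in Eq.~(21) of Ref.~\onlinecite{ss} is that of Eq.~(\ref{gauss}) without the factor $e^{-\gamma}$. The front does become sharp, but the rate changes by a finite factor across it, so its shape still matters as $T\to0$.

The first expression in Eq.~(\ref{gauss}) also holds for $\rho=e^{E/T}$, with $L_m=T$. It is unchanged if overloaded fibers break instantly, as in Ref.~\onlinecite{hie}. That modification can only shorten the lifetime, and along the fast path it affects only fibers behind the window, which our bound already counts as broken. For uniform thresholds on $[0,1]$ we have $c=1$, $b=f^{-1/2}$, and $\Delta\to1-2\sqrt f$. At $T=0.05$ and $f=0.125$, $0.15$, and $0.175$, the formula gives $926$, $251$, and $75.5$. The values published in Table~I of Ref.~\onlinecite{hie} are $953$, $257$, and $75.9$.

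In summary, we have proved that a weakly noisy fiber bundle with retarded global load sharing crosses its own random landscape at the speed defined by Eq.~(\ref{lam}). This determines the shape and the duration of the plateau preceding rupture, sample by sample. For the CCY model it yields the full crossover between Arrhenius creep and critical slowing down, together with the limit laws of the lifetime at and below $T\sim N^{-2/3}$. For Gaussian noise it corrects the known prefactor. Whether the logarithm can be removed from the condition on $N$ remains open, as does the extension to local load sharing.

\begin{thebibliography}{99}
\bibitem{two} We use the transition rate of Ref.~\onlinecite{ccy}. The equation of motion for the intact fraction printed there runs twice as fast, and corresponds to replacing $t_r$ by $t_r/2$ in our formulas.
\bibitem{last} For the rate (\ref{ccy}) the very last fiber breaks within a further time $O((t_r+t_d)\ln N)$, if $z_f$ is close to $1$. Once the intact fraction $x$ is small, the finite mean implies that fewer than $Nx/4$ fibers have $h_kx\ge f$. After the delay the others have rates above $1/(2t_r)$, so the mean of $x$ is at least halved in each interval $t_d+3t_r$.
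\end{thebibliography}

\end{document}
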